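\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{On the Reflexivity and the Convex Partition Number of Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{reflexivity} $\rho(S)$ of a planar point set $S$ is the least number of reflex vertices of a simple polygon with vertex set $S$. The \emph{convex partition number} $\kappa_p(S)$ is the least number of subsets in convex position, with disjoint hulls, into which $S$ can be divided. Arkin, Fekete, Hurtado, Mitchell, Noy, Sacrist\'an, and Sethia showed that $\rho(S)\ge\kappa_p(S)-1$ and conjectured that $\rho(S)=O(\kappa_p(S))$. We prove this conjecture for all sets in general position. It follows that Steiner points reduce the reflexivity by at most a constant factor. The proof is constructive, and it yields a polynomial-time $O(\log n)$-approximation algorithm for reflexivity.
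\end{abstract}

\section{Introduction}

In this paper, we answer the following question about a finite set $S$ of points in the plane: If $S$ consists of the vertices of $k$ disjoint convex polygons, is it also the vertex set of one simple polygon with $O(k)$ reflex vertices? A simple polygon with vertex set $S$ is a \emph{polygonalization} of $S$. The \emph{reflexivity} $\rho(S)$ is the least number of reflex vertices that a polygonalization can have. The least $k$ as above, with points and segments counted as polygons, is the \emph{convex partition number} $\kappa_p(S)$.

Reflexivity was introduced by Arkin et al.~\cite{AFH}. A polygon with $r$ reflex vertices splits into at most $r+1$ convex pieces, so $\kappa_p(S)\le\rho(S)+1$. They conjectured the converse bound $\rho(S)=O(\kappa_p(S))$, and reported that it had resisted much effort~\cite[Section~3.4]{AFH}.

If new vertices are allowed, the $k$ polygons can be joined by thin corridors. Hence the \emph{Steiner reflexivity} $\rho'(S)$, the least number of reflex vertices of a simple polygon whose vertex set contains $S$, is $O(\kappa_p(S))$~\cite{AFH}. Without new vertices, both sides of a corridor must run through points of $S$. A side may then have to wrap around one of the convex polygons, which makes arbitrarily many vertices reflex. Alternatively it may cut through other polygons, which creates more pieces to be joined.

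\paragraph{Motivation.}
There are two main reasons for interest in the conjecture.

(1) It determines the reflexivity of each individual point set, up to a constant factor, by a quantity that involves no connectivity requirement. Bounds in terms of $n=|S|$ say nothing about sets that are nearly convex, and these are the sets that reflexivity was designed to recognize.

(2) It is the missing step toward approximating $\rho(S)$. Logarithmic approximations for $\kappa_p(S)$ and $\rho'(S)$ are given in~\cite{AFH}, but we know of no earlier one for $\rho(S)$.

\paragraph{Related Work.}
Arkin et al.~\cite{AFH} proved that the largest reflexivity of an $n$-point set lies between $\lfloor n/4\rfloor$ and $\lceil n/2\rceil$. Ackerman, Aichholzer, and Keszegh~\cite{AAK} lowered the upper bound to $5n/12+O(1)$. Their method merges polygonalizations that contain a prescribed hull edge. We also prescribe hull edges, but we need arbitrarily many at once. Convex partitions were studied by Urabe~\cite{U}. Hosono, Rappaport, and Urabe~\cite{HRU} studied the least number $f(S)$ of convex polygons, with vertices in $S$, into which some polygonalization of $S$ can be decomposed. We are not aware of an earlier upper bound on $\rho(S)$ in terms of $\kappa_p(S)$ alone.

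A very flat convex polygon resembles a segment. Hoffmann and T\'oth~\cite{HT} showed that the endpoints of disjoint segments, not all collinear, have a polygonalization that crosses none of the segments. One cannot require that the polygon enclose all of them~\cite{UW,AKK}. The side matters for us, since a convex chain traversed the wrong way consists of reflex vertices.

Our proof uses a recursive decomposition related to binary plane partitions~\cite{PY}. T\'oth~\cite{T1,T2} showed that such partitions of $k$ disjoint segments have worst-case size $\Theta(k\log k/\log\log k)$. The obstruction to linear size is a cycle of segments, each blocking the extension of the previous one. We take these cycles from his work and allow them as a second kind of split, called a \emph{pinwheel}. The rule that a cut stops at any object that has already been cut also underlies Mitchell's ``fences''~\cite{M}. Our main task is to show that a polygonalization can be carried across either kind of split at a small additive cost.

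\paragraph{Summary of Main Results.}
For sets $S$ with no three points collinear, we prove the following.
\begin{itemize}
\item $\rho(S)=O(\kappa_p(S))$. Moreover, any pairwise-disjoint hull edges can be prescribed, at a cost of four reflex vertices each (Theorem~\ref{thm:main}).
\item Unless $S$ is in convex position, $\rho(S)$, $\rho'(S)$, $f(S)$, and $\kappa_p(S)$ agree up to constant factors. Deleting points increases the reflexivity by at most a constant factor (Corollary~\ref{cor:equiv}).
\item A polygonalization with $O(\rho(S)\log n)$ reflex vertices can be computed in polynomial time (Corollary~\ref{cor:approx}).
\end{itemize}

\section{Preliminaries}

We fix a set $S$ of $n\ge3$ points, no three of them collinear. A line through two points of $S$ is \emph{spanned}. We write $\CH(X)$ for the convex hull of $X$.

A \emph{room} is a closed region bounded by a simple polygon with at most one reflex vertex. Its vertices need not belong to $S$. The reflex vertex, if there is one, is the \emph{corner} $o$. The two sides at $o$ span an open convex cone $\Omega$ with apex $o$, called the \emph{wedge}. The opposite open cone is denoted by $\Gamma$. We require that $o\notin S$ and that no ray of $\Gamma$ contain two points of $S$. (Rays of a cone always start at its apex.)

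A \emph{chord} of a room $R$ is a segment that avoids the corner, has its ends on $\partial R$, and is otherwise interior to $R$. A chord divides $R$ into two rooms. One is convex, and the other inherits the corner, if any.

An \emph{instance} $I=(R,G,Y)$ consists of
\begin{itemize}
\item a room $R$;
\item a nonempty set $G$ of \emph{gates}, which are pairwise-disjoint closed segments in $\partial R$ with endpoints in $S$;
\item a set $Y\subseteq S$ of \emph{free points}, all interior to $R$.
\end{itemize}
The instance is \emph{convex} if $R$ is. A \emph{solution} is a simple polygon in $R$ that has every gate as an edge, and whose vertices are exactly the free points and the gate endpoints. If there is one gate and no free point, the gate itself counts as a solution. We define
\[
\cost(I)=(\text{least number of reflex vertices of a solution})-4|G|,
\]
with $\cost(I)=\infty$ if there is no solution.

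A gate endpoint is a convex vertex of every solution. Also, a solution with no vertex on a given side of its room can touch that side only at the corner. We use these two facts whenever we assemble solutions of smaller instances.

\begin{lemma}\label{lem:room}
Let $R$ be a room with corner $o$.
\begin{enumerate}
\item[(a)] $R$ misses $\Omega$. The segment from $o$ to an interior point of $R$ is, except for $o$, interior to $R$.
\item[(b)] If $H$ is a closed halfplane that misses $\Omega$ and has $o$ on its boundary, then $R\cap H$ is convex.
\item[(c)] A segment or triangle that has its vertices in $R$ and misses $\Omega$ lies in $R$. If such a segment has interior endpoints and misses $o$, it is interior to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ray of $\Gamma$ cuts $R$ into two convex polygons with a vertex at $o$. This gives (a). It also shows that $R\cap H$ is a polygon without reflex vertices, which gives (b). A convex set that misses $\Omega$ is separated from $\Omega$ by a line through $o$, so (b) implies the first part of (c). Finally, a segment in $R$ with interior endpoints can touch $\partial R$ only at a reflex vertex.
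\end{proof}

\section{Combinatorial Bounds}

In this section we prove our main theorem. We put $\beta=10368$, a constant that we have not tried to optimize.

\begin{theorem}\label{thm:main}
Let $G$ be a possibly empty set of pairwise-disjoint edges of $\CH(S)$. Then $S$ has a polygonalization that contains all edges of $G$ and has at most $\beta\kappa_p(S)+4|G|$ reflex vertices. In particular, $\rho(S)\le\beta\kappa_p(S)$.
\end{theorem}

The disjointness of the prescribed edges is essential. Let $S$ consist of the vertices of a triangle $abc$ and a convex chain from $a$ to $b$ inside it. Then $\kappa_p(S)=2$, but the only polygonalization that contains both $ac$ and $cb$ has $n-3$ reflex vertices. Much of the work below goes into keeping gates disjoint.

\subsection{Points in Convex Position}

\begin{lemma}\label{lem:leaf}
A convex instance whose free points are in convex position has cost at most $0$.
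\end{lemma}

\begin{proof}
Fix a set $Y$ in convex position. Let $G$ be a nonempty set of disjoint edges of $\CH(X)$, where every point of $X\setminus Y$ is an endpoint of an edge of $G$. We show by induction on $|X\setminus Y|$ that some polygonalization of $X$ contains $G$ and has at most $2|X\setminus Y|$ reflex vertices. This suffices, since $|X\setminus Y|\le2|G|$.

If $X$ is in convex position, take its hull. Otherwise choose $b\in X\setminus Y$. Let $ab$ be its gate, and let $c$ be the other hull neighbor of $b$.

Suppose first that $c$ is not a gate endpoint. Delete $b$, and let $p$ be the hull neighbor of $a$ that replaces it. The point $p$ is either $c$ or an interior point of $\CH(X)$, so $ap$ is disjoint from the other gates. Apply induction with $ap$ in place of $ab$, and attach the triangle $abp$. Only $p$ can become reflex.

Otherwise there is a gate $cd$, with $d\ne a,b$. Delete $b$ and $c$. This exposes a hull chain $a,p_1,\dots,p_j,d$, in which the $p_i$ are interior to $\CH(X)$. We replace the gates $ab$ and $cd$ as follows, and apply induction.
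\begin{itemize}
\item If $j=0$, use the gate $ad$ and attach the quadrilateral $abcd$.
\item If $j=1$, delete $d$ as well, use the gate $ap_1$, and attach the pentagon $abcdp_1$.
\item If $j\ge2$, use the gates $ap_1$ and $p_jd$, and attach the triangles $abp_1$ and $cdp_j$. They are disjoint, being ears of the simple polygon $abcdp_j\cdots p_1$ with no common vertex.
\end{itemize}
In each case at most two vertices become reflex.
\end{proof}

\subsection{Cutting Along a Chord}

Two free points on a cut can serve as a common gate for its two sides. The difficulty is that the cut may end in an existing gate. We first describe how to move such a gate out of the way; see Figure~\ref{fig}, left.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!25] (0,0)--(4,0)--(1.2,1.08)--cycle;
\draw (2,0)--(2,3.7) (1.2,1.08)--(4,0);
\draw[dashed] (1.2,1.08)--(2,1.8)--(4,0);
\draw[very thick] (4,0)--(0,0)--(1.2,1.08) (2,2.5)--(2,3.2);
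\foreach \x/\y in {0/0,4/0,1.2/1.08,2/2.5,2/3.2} \fill (\x,\y) circle (2pt);
\node[below] at (0,0) {$a$}; \node[below] at (4,0) {$b$};
\node[below] at (2,0) {$t$}; \node[right] at (2,1.9) {$t'$};
\node[above left] at (1.2,1.08) {$r$};
\node[right] at (2,2.5) {$p$}; \node[right] at (2,3.2) {$q$};
\node at (0.6,2.7) {$R_1$}; \node at (3.5,2.7) {$R_2$};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (-1,-1) rectangle (1,-3);
\draw (1,-1)--(-3,-1) (1,1)--(1,-3) (-1,1)--(3,1) (-1,-1)--(-1,3);
\draw[dashed] (-1,-1)--(-1,-3);
\node at (0,0) {$C_0$}; \node at (-2,-2.4) {$C_1$};
\node at (2.3,-0.2) {$C_2$}; \node at (0.4,2.3) {$C_3$};
\node at (-2.3,0.2) {$C_4$}; \node at (0,-2) {$E$};
\node[right] at (1,-1) {$x_1$}; \node[above] at (1,1) {$x_2$};
\node[left] at (-1,1) {$x_3$}; \node[below left] at (-1,-1) {$x_4$};
\end{tikzpicture}
\caption{Left: Clearing an end of a cut; the filler is shaded. Right: A pinwheel with $m=4$; the shaded part of $C_1$ contains the set $E$ in the proof of Lemma~\ref{lem:pinwheel}.}
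\label{fig}
\end{figure}

\paragraph{Clearing an End.}
Suppose that the room of an instance has been divided into a convex room $R_1$ and a room $R_2$, with a common side $h$. Let $t$ be an end of $h$, and let $p$ be the free point on $h$ nearest to $t$. If $R_2$ has a corner $o$, we assume that $R_2\setminus h$ has a free point in $\Gamma$.

If $t$ is not in a gate, we do nothing. Otherwise let $ab$ be that gate, with $a\in R_1$ and $b\in R_2$. Slide a point $t'$ along $h$ from $t$ toward $p$, until the triangle $abt'$ first contains a free point $r$.

We claim that the triangle stays in $R_1\cup R_2$ and avoids $o$. Its part $att'$ lies in the convex room $R_1$. By Lemma~\ref{lem:room}(c), its part $btt'$ lies in $R_2$ until $bt'$ meets $o$. If this happens, the line $bt'$ bounds a halfplane $H$ that contains $btt'$ and misses $\Omega$. The convex set $R_2\cap H$ has $bt$ and $tt'$ on its boundary, so it equals $btt'$. But $\Gamma$ is interior to $H$, so our free point in $\Gamma$ would have stopped the motion earlier. This proves the claim.

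There are two possible outcomes.
\begin{itemize}
\item If $r\ne p$, then $r$ lies on $at'$ or on $bt'$. Say it lies on $at'$; the other case is symmetric. Remove the triangle $att'$ from $R_1$, and make $ar$ a gate of $R_1$ in place of $ab$. Remove from $R_2$ its intersection with the triangle $abr$. We call $abr$ a \emph{filler}.
\item If $r=p$, the end is \emph{blocked}. Remove the triangle $abp$ from both rooms, and call it a filler.
\end{itemize}
The reduced regions are again rooms, and the corner and wedge are unchanged. All free points off $h$, except $r$, remain interior to them. Clearing one end does not change the outcome at the other end, because the second triangle stays in the reduced rooms and $r$ is on their boundary.

\begin{lemma}\label{lem:cut}
Let a chord avoid the free points of an instance $I$ and divide them into nonempty sets $A_1$ and $A_2$. If there is a corner, assume that it is on the side of $A_2$ and that $|A_2\cap\Gamma|\ge4$. Then there are instances $I_1$ and $I_2$, with free points in $A_1$ and $A_2$ respectively, such that
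\[
\cost(I)\le\cost(I_1)+\cost(I_2)+12 .
\]
The instance $I_1$ is convex. The instance $I_2$ has the same corner and wedge as $I$, and is convex if $I$ is. At most four free points of $I$ are \emph{used}, that is, free in neither $I_1$ nor $I_2$. No used point is interior to the room of $I_2$.
\end{lemma}

\begin{proof}
Translate the chord into the convex side containing $A_1$ until it meets a point $p\in A_1$. Then rotate it about $p$ until it contains a second free point $q$.

This can be done without meeting the corner $o$. Indeed, some $y\in A_2\cap\Gamma$ is not on the line $po$, and the segment $py$ is interior to the room by Lemma~\ref{lem:room}(c). We rotate in the direction that reaches the line $py$ before the line $po$. The chord moves continuously. So the final chord $h$ divides the room into a convex room $R_1\supseteq A_1$ and a room $R_2\supseteq A_2$.

If neither end of $h$ is blocked, clear both ends and make $pq$ a gate of both rooms.

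Otherwise, rename $p$ and $q$ so that the end near $p$ is blocked, with gate $ab$. Before clearing anything, rotate $h$ very slightly about $p$, so that $q$ enters the side of the set $A_i$ to which it belongs. The first end is still blocked. The other end is now not blocked: if it lies in a gate $a'b'$, then $q$ is interior to the triangle $a'b'p$. Clear both ends, and make $ap$ a gate of $R_1$ and $bp$ a gate of $R_2$.

In both cases the gates of each room are pairwise disjoint, and we obtain instances $I_1$ and $I_2$. Their solutions and the fillers meet only along the new gates, and they are attached to one another in the pattern of a tree. Their union is therefore a solution of $I$. The only vertices that can become reflex are the used points. These are among $p$, $q$, and the two points found by clearing. The total number of gates grows by at most two, so the additive cost is at most $4+2\cdot4=12$.
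\end{proof}

We now define the quantity on which the induction runs. For nonempty $Y\subseteq S$, the \emph{weight} $w(Y)$ is the least number $\omega\ge12$ such that every convex instance with free points in $Y$ has cost at most $\omega-12$. We put $w(\emptyset)=0$. Thus $w$ is monotone, and every convex instance with free points in $Y$ has cost at most $w(Y)$.

\begin{corollary}\label{cor:sub}
If $Y$ is in convex position, then $w(Y)\le12$. If $\CH(A)$ and $\CH(B)$ are disjoint, then $w(A\cup B)\le w(A)+w(B)$. In particular, all weights are finite.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{lem:leaf}. For the second, consider a convex instance with free points in $A\cup B$. If they all lie in one of the two sets, there is nothing to prove. Otherwise Lemma~\ref{lem:cut} bounds the cost by $(w(A)-12)+(w(B)-12)+12$.
\end{proof}

\subsection{Getting Around a Corner}

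An instance with a corner may have no solution. We show that it has a good one as soon as the free points in $\Gamma$ are sufficiently far from convex position.

Let $M\subseteq S$ lie in an open convex cone with apex $o$, with no two points on one ray. The \emph{defect} $\delta(M)$ is the least number of points that must be deleted from $M$ so that the rest, together with $o$, are in convex position. Adding a point increases the defect by $0$ or $1$.

In the angular order about $o$, the deleted points split the rest into at most $\delta(M)+1$ intervals. So $M$ consists of at most $2\delta(M)+1$ sets in convex position, separated by lines through $o$. Corollary~\ref{cor:sub} gives
\begin{equation}\label{eq:defect}
w(M)\le24\,\delta(M)+12 .
\end{equation}

\begin{lemma}\label{lem:corner}
Let $I=(R,G,Y)$ have corner $o$, and suppose that $\delta(Y\cap\Gamma)\ge9$. Let a ray of the closure of $\Gamma$ avoid $Y$ and cut $R$ into two convex pieces, with free points $A$ and $B$. Then
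\[
\cost(I)\le w(A)+w(B)+500 .
\]
\end{lemma}

\begin{proof}
Order $Y$ by angle about $o$, with $A$ before $B$. Starting at the given ray, grow an interval $M$ of $Y\cap\Gamma$, one point at a time, until $\delta(M)=9$. The points before $M$ belong to $A$, and those after $M$ belong to $B$. By~\eqref{eq:defect}, $w(M)\le228$.

If there are points before $M$, a ray of $\Gamma$ separates them from the others. Moving its apex slightly along the appropriate side of $R$ gives a chord that cuts them off from both $M$ and $o$. Apply Lemma~\ref{lem:cut} to this chord. Then treat the points after $M$ in the same way. The convex instances cut off, together with the additive terms, cost at most $w(A)+w(B)+24$. At most eight points are used, so we are left with an instance $I'$ whose set of free points $M'\subseteq M$ has positive defect.

Hence some point of $M'$ is interior to a triangle $opq$, where $pq$ is an edge of $\CH(M'\cup\{o\})$. Let $z$ be such a point nearest to the line $pq$. The chord through $p$ and $q$ divides the room into a room $R_2$ containing $o$ and a convex room $R_1$ with no free point in its interior.

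Clear both ends of this chord. By Lemma~\ref{lem:room}(c), the triangle $opq$ stays in $R_2$. So $z$ stays free, and it serves as the required point of $\Gamma$. Any new gate created by clearing belongs to $R_2$.

Let $F$ be the convex hull of $p$, $q$, the gates of $R_1$, and the vertex $a\in R_1$ of the filler at each blocked end. Each gate of $R_1$ is an edge of $F$, and each filler of a blocked end shares an edge with $F$. Attach these fillers and the triangle $pqz$ to $F$.

Now remove $pqz$ from $R_2$ and cut what remains along $zo$. Since $z$ is interior to $opq$ and lies in $\Gamma$, this produces two convex rooms. Give one of them the gate $pz$ and the other the gate $qz$. We obtain two convex instances with free points in $M$. Their solutions, the polygon built on $F$, and the remaining fillers together form a solution of $I'$.

Only $p$, $q$, $z$, and the two points found by clearing can become reflex. The number of gates grows by at most two. Hence $\cost(I')\le2\cdot228+5+8=469$, and $469+24\le500$.
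\end{proof}

\subsection{Pinwheels}

Let $K$ be a convex polygon with vertices $x_1,\dots,x_m$ in cyclic order, with indices modulo $m$. Let $\ell_i$ be the line $x_{i-1}x_i$. Let $g_i$ be an affine function that vanishes on $\ell_i$ and is negative inside $K$. \emph{Arm $i$} is the ray from $x_i$ through $x_{i-1}$. The arms cut the plane into $m+1$ open convex \emph{cells},
\[
C_0=\operatorname{int}K,\qquad C_i=\{g_i>0>g_{i+1}\}\quad(1\le i\le m).
\]
We call this subdivision a \emph{pinwheel}; see Figure~\ref{fig}, right. In the next two lemmas, $Y\subseteq S$ avoids the lines $\ell_i$, and
\[
W=\sum_{i=0}^m w(Y\cap C_i).
\]

\begin{lemma}\label{lem:broken}
If $K\not\subseteq\CH(Y)$, then $w(Y)\le W$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If no arm meets $\CH(Y)$, then $Y$ lies in one cell. Otherwise start with a vertex $x_i\notin\CH(Y)$. If arm $i$ misses $\CH(Y)$, then also $x_{i-1}\notin\CH(Y)$. Continuing in this way, we find an arm $i$ that meets $\CH(Y)$ although $x_i\notin\CH(Y)$.

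Then $\ell_i\cap\CH(Y)$ lies in arm $i$. So $\ell_i$ splits $Y$ into two nonempty sets without splitting any $Y\cap C_j$. Apply induction to both sets, and use Corollary~\ref{cor:sub}.
\end{proof}

\begin{lemma}\label{lem:pinwheel}
For every pinwheel, $w(Y)\le W+420m$.
\end{lemma}

\begin{proof}
We use induction on $m$. By monotonicity, it suffices to show that a convex instance $I=(R,G,Y)$ has cost at most $W+420m-12$. In particular, we are done if we find a pinwheel with $m-1$ arms whose sum of weights is at most $W+408$. (This will never occur for $m=3$.)

The idea is to extend arm $m$ through $C_1$. If the part of $C_1$ that it cuts off has small defect, we can afford the cut and drop an arm. Otherwise that part lets us get around the corner of $C_m$.

By Lemma~\ref{lem:broken}, we may assume that $K$ is interior to $R$. After a small perturbation, the lines $\ell_i$ avoid $S$, and no point of $\ell_1$ lies on two spanned lines.

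\paragraph{Step 1: Setting one point aside.}
Let $t$ be the point where arm $1$ leaves $R$. Suppose that $t$ lies in a gate $ab$, with $g_1(a)<0<g_1(b)$. Slide $t'$ from $t$ to $x_m$. Let $r$ be the first free point met by the triangle $abt'$, and let $t^*$ be the position of $t'$ at that moment. If there is no such gate or no such point, $r$ is undefined and references to it are to be ignored.

\paragraph{Step 2: Moving arm $m$ onto two points.}
Translate $\ell_m$ outward until arm $m$ contains a point of $Y\setminus\{r\}$. During this motion $x_m$ moves along $\ell_1$ toward $t$. Then rotate $\ell_m$ about that point, with $x_m$ still moving toward $t$, until the arm contains a second point of $Y\setminus\{r\}$. Only $r$ can change its cell, so by Corollary~\ref{cor:sub} the sum of weights stays at most $W+12$.

We stop early in two situations. In each of them we perturb $\ell_m$ off the points of $Y$, returning these to their own cells.
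\begin{itemize}
\item A vertex of $K$ reaches $\partial R$. Then Lemma~\ref{lem:broken} finishes the proof.
\item A side of $K$ shrinks to a point. Since the side $x_mx_1$ only grows, $K$ is then a convex polygon with $m-1\ge3$ sides. Two adjacent cells have merged, and Corollary~\ref{cor:sub} and induction finish the proof.
\end{itemize}

So assume that arm $m$ contains two free points $p,q\ne r$, with $q$ nearer to $o:=x_m$. From now on, all notation refers to the new pinwheel. Let $Y_i$ be the set of free points of $C_i$, where $p$ and $q$ are counted in the cells from which they came. Then $\sum_i w(Y_i)\le W+12$. The only spanned line through $o$ is $\ell_m$.

\paragraph{Step 3: The case of small defect.}
Let $E=Y_1\cap\{g_m<0\}$. This set lies in the cone $\{g_m<0<g_1\}$, which has apex $o$ and is opposite to $C_m$. Suppose that $\delta(E)\le16$, so that $w(E)\le396$. For this case only, perturb $\ell_m$ so that $p$ and $q$ enter their own cells.

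If the extension of arm $m$ beyond $o$ meets $\ell_2$, drop the line $\ell_1$. In the resulting pinwheel, the sets $Y_0,Y_1,Y_m$ are replaced by $Y_0\cup E$ and $Y_m\cup(Y_1\setminus E)$. The sum of weights is at most $W+408$, so induction applies.

If the extension does not meet $\ell_2$, it stays in $C_1$, and $Y_1$ is the only set that $\ell_m$ can split. Lemma~\ref{lem:broken}, applied on both sides of $\ell_m$, gives $w(Y)\le W+408$.

We may therefore assume that $\delta(E)\ge17$.

\paragraph{Step 4: Cutting off $C_m$.}
We cut $R$ along arm $m$ and along a second segment from $o$, chosen as follows.
\begin{enumerate}
\item[(a)] If $t$ is not in a gate, use $ot$.
\item[(b)] Suppose that $t$ is in the gate $ab$ and that the triangle $abo$ contains a free point. Then $t^*$ lies between $t$ and $o$, and $t^*\ne o$ because $r\notin\ell_m$. Remove the triangle $abt^*$ from $R$; its only free point is $r$. Replace the gate $ab$ by whichever of $ar$ and $br$ lies on the new boundary, and keep $abr$ as a filler. Use the segment $ot^*$.
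\item[(c)] Suppose that $t$ is in the gate $ab$ and that $abo$ contains no free point. Then $g_m(a)>0$, since otherwise this triangle would contain $p$ and $q$. If $g_m(b)<0$, then $R\cap\{g_m>0,\ g_1>0\}$ lies in the triangle. In that case $\ell_m$, slightly perturbed, separates $Y_m$ from the rest of $Y$, and Lemma~\ref{lem:broken} finishes the proof. So assume that $g_m(b)>0$, and use the segment $ob$. The gate $ab$ goes with $C_m$.
\end{enumerate}
In each case we obtain a convex room $R_1$ containing $Y_m$, and a room $R_2$ with corner $o$ containing the other sets $Y_i$. (In case (b), the point $r$ is no longer free and is excepted.) The wedge $\Omega$ of $R_2$ contains $C_m$, so $E\subseteq\Gamma$.

We join the two rooms as in Lemma~\ref{lem:cut}. Clear the outer end of their common side on arm $m$. If this end is not blocked, make $pq$ a gate of both rooms. If it is blocked, with gate $a'b'$, first rotate $\ell_m$ very slightly about $p$ so that $q$ enters its own cell, and use the gates $a'p$ and $b'p$. The slight displacement of $o$ changes neither $\delta(E)$ nor the choice among (a)--(c).

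As in that lemma, at most four points are used and the additive cost is at most $12$. The instance in $R_1$ costs at most $w(Y_m)$. We continue with the instance in $R_2$, whose free points avoid all the lines $\ell_i$.

\paragraph{Step 5: Cutting off $C_{m-1},\dots,C_2$.}
The points of $E$ that are still free have defect at least $13$. Order them by angle about $o$, starting from the ray $ox_1$. Let $M$ be an initial segment with $\delta(M)=13$. Then $w(M)\le324$.

The room with which we continue will always have corner $o$ and wedge $\Omega$. It therefore has the following property.
\begin{quote}
$(*)$ Any two free points of the same set $Y_j$ are joined by a segment interior to the room.
\end{quote}
Indeed, this segment lies in $C_j$, so it misses $o$ and $C_m$. Its endpoints are outside $\Omega$. If it met $\Omega$, it would cross every ray of $\Omega$, and hence meet $C_m$. So Lemma~\ref{lem:room}(c) applies.

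We process $i=m-1,\dots,2$ in turn. When $i$ is reached, all free points belong to $Y_0\cup\dots\cup Y_i$. If none belongs to $Y_i$, we skip $i$. Otherwise take a free point $y\in Y_i$. Since $g_i(o)<0<g_i(y)$, the segment $oy$ crosses $\ell_i$ at an interior point of the room. Let $h$ be the chord on $\ell_i$ through that point. Its convex side contains $y$ and lies in $\{g_i\ge0\}$.

By $(*)$, this side contains all free points of $Y_i$. Conversely, let $y'$ be any free point on this side. The segment $yy'$ avoids $K$ and arm $i$, since $g_i$ is positive on it. It avoids arm $m$, since it is interior to the room. Hence $y'\in C_i\cup\dots\cup C_{m-1}$, which means that $y'\in Y_i$.

Apply Lemma~\ref{lem:cut} to $h$; the set $M$ supplies the four points in $\Gamma$. This costs at most $w(Y_i)+12$. If a point of $M$ is used, we stop at once. Otherwise we go on to the next $i$.

\paragraph{Step 6: The corner.}
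At most four points of $M$ have been used, so the free points in $\Gamma$ have defect at least $9$. We finish with Lemma~\ref{lem:corner}, and it remains to choose the ray.

If no point of $M$ was used, only points of $Y_0$ and $Y_1$ are free. We take the ray $ox_1$, which separates these two sets.

Otherwise some $v\in M$ was used while we processed $i$, and we take the ray $ov$. Since $v$ is not interior to the room, this ray meets the interior of the room only within the open segment $ov$, which lies in $C_1$. By $(*)$, the ray does not separate two free points of any $Y_j$ with $j\ne1$. The free points of $Y_1$ between the rays $ox_1$ and $ov$ belong to $M$. Neither of the sets $A$ and $B$ on the two sides of the ray has $o$ in its convex hull. So Lemma~\ref{lem:broken} applies to both, and it gives
\[
w(A)+w(B)\le w(Y_0)+\dots+w(Y_{i-1})+w(M).
\]

In either case, adding up Steps 4--6 yields
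\[
\cost(I)\le(W+12)+12(m-1)+324+500\le W+420m-12,
\]
because $m\ge3$.
\end{proof}

\subsection{Proof of the Main Theorem}

Fix a convex partition of $S$ into $k$ parts. We use a theorem of Edelsbrunner, Robison, and Shen~\cite{ERS}: any $k\ge3$ pairwise-disjoint compact convex sets in the plane can be enclosed, one each, in $k$ non-overlapping convex polygons with at most $6k-9$ sides in total.

Apply it to small neighborhoods of the hulls of the parts. Shrink the polygons slightly, and move their vertices off the spanned lines. Then shorten and perturb each side slightly. We obtain fewer than $6k$ disjoint segments, called \emph{barriers}, with two properties:
\begin{itemize}
\item Every segment joining points of different parts crosses a barrier.
\item The line of a barrier contains no point of $S$ and no endpoint of another barrier. No three of these lines are concurrent.
\end{itemize}
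For $k=2$ one barrier suffices, and for $k=1$ none is needed.

Let $D$ be an open convex polygon. A \emph{piece} is a nonempty intersection of a barrier with $D$. It is \emph{floating} if the whole barrier lies in $D$, and \emph{grounded} otherwise. Let $\mu(D)$ be the number of grounded pieces plus four times the number of floating pieces.

\begin{lemma}\label{lem:hier}
$w(S\cap D)\le12+432\,\mu(D)$.
\end{lemma}

\begin{proof}
We use induction on $\mu=\mu(D)$. If $\mu=0$, then $S\cap D$ lies in one part, and so it is in convex position.

Suppose that the line of some piece meets no other grounded piece. Cut $D$ along this line. The piece disappears, and each floating piece that is cut becomes two grounded ones. So the values of $\mu$ for the two halves sum to at most $\mu-1$. Corollary~\ref{cor:sub} and induction give the claim.

Otherwise there are grounded pieces. Each of them has an endpoint in $D$, and its extension beyond this endpoint meets another grounded piece. Start with any grounded piece $s_1$. Given $s_j$, let $\alpha_j$ be the segment that starts at $\partial D$, runs along $s_j$, and continues beyond $s_j$ until it first meets a grounded piece or an earlier segment $\alpha_i$. If it ends on an earlier $\alpha_i$, stop. Otherwise let $s_{j+1}$ be the piece on which it ends.

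When we stop, each of $\alpha_i,\dots,\alpha_j$ ends in the relative interior of the cyclically next one, and they have no other common points. They enclose a simple polygon $K\subset D$ with $m=j-i+1\ge3$ sides. The initial part of each segment joins $\partial D$ to a vertex of $K$ without meeting $\partial K$ elsewhere, so it lies outside $K$. Thus at each vertex of $K$ a side extends into the exterior, which shows that $K$ is convex. The $m$ segments are the parts in $D$ of the arms of a pinwheel.

Divide $D$ into the $m+1$ cells of this pinwheel. The $m$ pieces on the arms disappear, and no other grounded piece is cut. A floating piece can cross an arm only on $\partial K$ or on the initial part of $\alpha_i$, since the other initial parts lie on barriers. It is therefore cut at most three times, and if it is cut, all resulting pieces are grounded. So the values of $\mu$ for the cells sum to at most $\mu-m$. By Lemma~\ref{lem:pinwheel} and induction,
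\[
w(S\cap D)\le12(m+1)+432(\mu-m)+420m=12+432\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\kappa_p(S)$, and choose $D$ to contain $S$ and all barriers. Lemma~\ref{lem:hier} gives
\[
w(S)-12\le432\cdot4\,(6k-1)\le\beta k-4 .
\]
If $G$ is empty, add one hull edge to it. Take a convex room that has the edges of $G$ on its boundary and all other points of $S$ in its interior, and declare those points free. This instance has cost at most $\beta k-4$, so it has a solution as required.
\end{proof}

\subsection{Steiner Points and Subsets}

\begin{corollary}\label{cor:equiv}
The following hold for every set $S$ in general position.
\begin{enumerate}
\item[(a)] $\rho'(S)\le\rho(S)\le2\beta\rho'(S)$.
\item[(b)] $\kappa_p(S)\le f(S)\le2\beta\kappa_p(S)+1$.
\item[(c)] $\rho(T)\le2\beta\rho(S)$ for every $T\subseteq S$ with $|T|\ge3$.
\end{enumerate}
\end{corollary}

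\begin{proof}
All three statements are clear if $S$ is in convex position. Otherwise $\rho'(S)\ge1$, and the bound $\kappa_p(S)\le\rho'(S)+1$ of~\cite{AFH} gives $\kappa_p(S)\le2\rho'(S)\le2\rho(S)$. Together with Theorem~\ref{thm:main}, this proves (a). It also proves (c), since $\kappa_p(T)\le\kappa_p(S)$.

For (b), take a decomposition of a polygonalization into convex polygons, and assign each point to one polygon of which it is a vertex. The result is a convex partition. In the other direction, a polygon with $r$ reflex vertices can be cut by diagonals into at most $2r+1$ convex pieces~\cite{HM}.
\end{proof}

\section{Algorithms}

The weight $w$ is a maximum over many instances, but the construction never needs its value. It needs only the decompositions that bound it. We work in the real RAM model.

\begin{theorem}\label{thm:alg}
Given a convex partition of $S$ into $k$ parts, one can compute in polynomial time a polygonalization of $S$ with at most $\beta k$ reflex vertices.
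\end{theorem}

\begin{proof}
A \emph{plan} for $Y$ is a recursive division of $Y$, by lines and pinwheels, into sets in convex position. Its \emph{price} is $12$ for each nonempty final set plus $420$ for each arm. A plan restricts to any subset without increasing its price. The barriers can be computed in polynomial time~\cite{PV}, and Lemma~\ref{lem:hier} turns them into a plan for $S$ of price $O(k)$. The proofs of~\eqref{eq:defect} and of Lemma~\ref{lem:broken} also construct plans. So all our estimates hold with prices in place of weights.

Given a convex instance and a plan for its free points, we act according to the first step of the plan. For a set in convex position we use Lemma~\ref{lem:leaf}, and for a line we use Lemma~\ref{lem:cut}. For a pinwheel we follow the proof of Lemma~\ref{lem:pinwheel}. That proof either replaces the plan by a cheaper one, or produces convex instances whose plans have a smaller total price.

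Hence there are $O(k)$ pinwheel steps. There are at most $n$ line steps, since each one splits a set of free points. Each motion within a step stops at the first of polynomially many events. A defect is computed by finding a longest convex chain in angular order, using dynamic programming. Thus every step takes polynomial time.
\end{proof}

\begin{corollary}\label{cor:approx}
A polynomial-time $\alpha$-approximation algorithm for the convex partition problem yields a polynomial-time $2\beta\alpha$-approximation algorithm for reflexivity. In particular, a polygonalization of $S$ with $O(\rho(S)\log n)$ reflex vertices can be computed in polynomial time.
\end{corollary}

\begin{proof}
If $S$ is in convex position, output its hull. Otherwise $\kappa_p(S)\le2\rho(S)$, and we apply Theorem~\ref{thm:alg} to the approximate partition. By~\cite[Theorem~5.3]{AFH}, a convex partition with $O(\kappa_p(S)\log n)$ parts can be computed in polynomial time.
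\end{proof}

\section{Conclusion and Future Work}

We have shown that the convex partition number determines the reflexivity of a point set up to a constant factor, and that any convex partition can be converted efficiently into a polygonalization. We close with two questions.
\begin{enumerate}
\item What is the supremum of $\rho(S)/\kappa_p(S)$? The examples in~\cite{AFH} have ratio $2$, and our constant is surely far too large.
\item Does Theorem~\ref{thm:main} extend to sets with collinear triples? Our proof uses general position whenever it moves a cut onto two points.
\end{enumerate}

\end{document}
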